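\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{\bfseries Approximation of $L_q$-zonoids by polytopes with subexponentially many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<q<\infty$ and let $K$ be an $L_q$-zonoid in $\RR^n$, for instance the unit ball of $\ell_p^n$ or of any quotient of $L_p$, where $1/p+1/q=1$. We show that there is an arbitrarily positioned polytope with at most $\exp(C\eps^{-1}\sqrt n\,\log^C n)$ vertices whose symmetric difference with $K$ has volume at most $\eps\vol(K)$. Here $C$ depends only on $q$. Gorodzha, Hoehner and Kur recently discovered this behaviour for the Euclidean ball and asked which other bodies admit subexponential approximation. Our bound is optimal up to the logarithmic factor, and it fails for $q=1$ and $q=\infty$. The polytope comes from a random construction in two stages.
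\end{abstract}

\section{Introduction and main result}

How closely a convex body can be matched by a polytope of given complexity is a basic question of convex geometry, with close ties to stochastic geometry; see \cite{Gruber,SchneiderWeil}. The answer depends on the metric, on the way complexity is counted, and on whether the polytope must lie inside the body. We count vertices, allow the polytope $P$ to be in arbitrary position, and measure the error by the volume of
\[
K\Delta P=(K\setminus P)\cup(P\setminus K).
\]

For a fixed body $K$ of class $C^2_+$ and a large number $N$ of vertices, much is known. Ludwig \cite{Ludwig} found the asymptotic formula for the least error, which is of order $N^{-2/(n-1)}$ and is governed by the affine surface area. Ludwig, Sch\"utt and Werner \cite{LSW} used a dilated random polytope to show that, for the ball, arbitrary position gains at least a factor $n$ over inscribed polytopes. Grote and Werner \cite{GW}, building on \cite{SW}, gave a direct random construction for every $C^2_+$ body. With the best density for the vertices it yields $\vol(K\Delta P)\le aN^{-2/(n-1)}\vol(K)$, where $a$ is an absolute constant. Gorodzha, Hoehner and Kur \cite{GHK} proved that the optimal factor in place of $a$ has order $n^{-1/2}$.

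For general $K$ these results apply only when $N$ exceeds an unspecified threshold that depends on $K$. They do not tell us how many vertices a given accuracy requires in high dimension. Let $N_\eps(K)$ be the least number of vertices of a polytope $P$ with $\vol(K\Delta P)\le\eps\vol(K)$. For the Euclidean ball, \cite[Theorem 1]{GHK} states that
\begin{equation}\label{eq:ball}
\log N_\eps(B_2^n)\asymp n\log\Big(1+\frac1{\eps\sqrt n}\Big)
\end{equation}
for large $n$ and small $\eps$. So $\exp(O(\sqrt n/\eps))$ vertices suffice. On the other hand, by \cite[Theorem 3]{GHK} the cube needs exponentially many vertices at any fixed accuracy, and so do certain smooth bodies close to it. The authors of \cite{GHK} leave open which geometric properties allow a subexponential number of vertices.

We show that the behaviour of the ball is shared by a large classical family. A convex body $K\subset\RR^n$ is an \emph{$L_q$-zonoid} if its support function satisfies
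\[
h_K(\theta)^q=\int_{\mathbb S^{n-1}}|\langle u,\theta\rangle|^q\dint\mu(u)
\]
for a finite measure $\mu$. Equivalently, $K$ is the unit ball of a quotient of $L_p$, where $1/p+1/q=1$.

\begin{thm}\label{thm:main}
Let $1<q<\infty$. There is a constant $C_q$ such that the following holds for all $n\ge2$, all $\eps\in(0,1)$ and all $L_q$-zonoids $K\subset\RR^n$. There is a polytope $P$ with
\[
\vol(K\Delta P)\le\eps\vol(K)
\]
whose number $N$ of vertices satisfies
\[
\log N\le C_q\,\frac{\sqrt n}{\eps}\,(\log n)^{16q+9}.
\]
\end{thm}

Some comments on the scope and sharpness of the theorem follow.

It applies to the unit balls of $\ell_p^n$, $1<p<\infty$, and to all their projections. It also applies to all $L_q$-centroid bodies and $L_q$-projection bodies \cite{LYZ}. No assumption on the curvature is made. Within this family we know of an earlier subexponential bound only for ellipsoids.

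The Euclidean ball is an $L_q$-zonoid for every $q$. By \eqref{eq:ball}, the factor $\sqrt n/\eps$ cannot be improved for small $\eps\ge n^{-1/2}$. In this range the ball is therefore the hardest $L_q$-zonoid to approximate, up to a power of $\log n$ in the exponent. The range of $q$ is optimal too, since the cube is the unit ball of a quotient of $L_\infty$ and of a quotient of $L_1$.

Arbitrary position is essential for every body in the theorem. Indeed, let $P\subset K$ have $N$ vertices. The norm of $K$ is uniformly convex, with a modulus depending only on $q$. Hence there is $\delta=\delta(q)>0$ such that each point of $P\setminus(1-\delta)K$ lies in $v+\frac12K$ for some vertex $v$. Thus $\vol(P)\le((1-\delta)^n+N2^{-n})\vol(K)$, and inscribed polytopes need exponentially many vertices.

We have not tried to optimize the power of the logarithm. We do not prove a lower bound for each individual $L_q$-zonoid, nor do we characterize all bodies of subexponential complexity.

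The construction in \cite{GHK} takes independent points on a sphere, and its analysis uses rotation invariance. Independent vertices are naturally adapted to Laplace transforms, and $\exp(|t|^q)$ is not a Laplace transform unless $q=2$. We therefore choose, at random, whole convex pieces that depend on few of the vectors $u$, and take their convex hull. Random pieces depending on few coordinates were used for a different problem, the Gaussian approximation of $\ell_p$-balls by polytopes with few facets, by De, Nadimpalli and Servedio \cite{DNS}. For fixed $\eps$, our random object is far from $K$ on the dual side: its fluctuations are larger than what we can afford by a factor of about $\sqrt n$. We recover this factor by joining the two objects by Minkowski addition. Along this path the normal velocity is nearly constant over the boundary, because it is determined by the number of pieces that meet in a typical face.

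Section 2 collects the tools we need, and Section 3 contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

Throughout, $q$ is fixed and $p=q/(q-1)$. The letters $C$ and $c$ denote positive constants depending only on $q$. We write $\preceq$ for the order of positive semidefinite matrices, $v^{\otimes2}$ for the matrix $vv^T$, and $t^{[r]}=\operatorname{sgn}(t)|t|^r$.

We use the Brunn--Minkowski and Pr\'ekopa--Leindler inequalities \cite{Schneider}, the multivariate Mecke formula for Poisson processes \cite{SchneiderWeil}, and the following discretization theorem.

\begin{thm}[\cite{Schechtman,BLM}]\label{thm:discrete}
For every $L_q$-zonoid $K\subset\RR^n$, $n\ge2$, there are $m\le n^C$ vectors $u_1,\dots,u_m$ such that
\[
h_K(\theta)\le\Big(\sum_{i=1}^m|\langle u_i,\theta\rangle|^q\Big)^{1/q}\le(1+n^{-2})h_K(\theta)\qquad\text{for all }\theta\in\RR^n.
\]
\end{thm}

For $r>1$ and real $s,t$ we have, with constants depending only on $r$,
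\begin{equation}\label{eq:1d}
|t|^r-|s|^r-rs^{[r-1]}(t-s)\ \asymp\ \big(s^{[r/2]}-t^{[r/2]}\big)^2\ \asymp\ |s|^r+|t|^r-2\Big|\frac{s+t}2\Big|^r .
\end{equation}
Indeed, all three expressions are homogeneous of degree $r$, are positive for $s\neq t$, and vanish to exactly second order at $s=t\neq0$. For positive definite $n\times n$ matrices $A$ and $\Sigma$ we also have
\begin{equation}\label{eq:logdet}
\det A\le\det\Sigma\cdot\exp\big(\tr\Sigma^{-1}(A-\Sigma)\big).
\end{equation}

Let $\tau>0$, let $A$ be positive definite, and let $v=(v_1,\dots,v_k)$ be a tuple of vectors in $\RR^n$. Denote by $V$ the matrix with columns $v_2-v_1,\dots,v_k-v_1$ and put
\[
\cJ(A;v)=\det A\cdot\det(\tau V^TA^{-1}V),
\]
where the second factor is $1$ if $k=1$.

\begin{lem}\label{lem:det}
\begin{enumerate}
\item[(i)] If $A\preceq(1+s)A'$ with $s\ge0$, then $\cJ(A;v)\le e^{ns}\cJ(A';v)$.
\item[(ii)] Let $r_{ji}$ be independent Poisson variables, and let
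\[
v_j=\sum_ir_{ji}c_iu_i,\qquad A=A_0+\sum_{j,i}r_{ji}d_{ji}u_i^{\otimes2},
\]
where $A_0$ is positive definite, $c_i\in\RR$ and $d_{ji}\ge0$. Then $\EE\,\cJ(A;v)=\EE\,\cJ(\EE A;v)$.
\item[(iii)] Let $\fm$ be a measure on $\RR^n$ with finite mass $|\fm|$ and finite second moments. For every $\bar v\in\RR^n$,
\[
\sum_{k\ge1}\frac1{k!}\int\cJ(A;v)\dint\fm^k(v)\le|\fm|\det\Big(A+\tau\int(v-\bar v)^{\otimes2}\dint\fm(v)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=\sum_lb_l^{\otimes2}$ and expand $\det(A+z\tau VV^T)$ by the Cauchy--Binet formula. The coefficient of $z^{k-1}$ is
\[
\cJ(A;v)=\tau^{k-1}\sum_{|I|=n-k+1}\det\big(V,(b_l)_{l\in I}\big)^2 .
\]
So $\cJ$ is monotone in $A$ and homogeneous of degree at most $n$, which gives (i).

For (ii) put $a_i=\sum_jr_{ji}d_{ji}$. The expansion takes the form $\sum_I\cJ_I\prod_{i\in I}a_i$, where $\cJ_I$ is a sum of squared determinants having all $u_i$, $i\in I$, among their columns. Hence $\cJ_I$ does not depend on the $r_{ji}$ with $i\in I$, and (ii) follows by independence.

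For (iii) consider the $(n+1)\times(n+1)$ matrix $\sum_l(0,b_l)^{\otimes2}+\tau\int(1,v)^{\otimes2}\dint\fm$. By Cauchy--Binet its determinant is $\tau$ times the left hand side of (iii). By the Schur complement formula it is $\tau$ times the right hand side, with $\bar v$ the barycentre of $\fm$. Any other $\bar v$ gives a larger matrix.
\end{proof}

\section{Proof of the main result}

The convex hull of an $(\eps/n)$-net of $K$, taken in the norm of $K$, shows that $N_\eps(K)\le(3n/\eps)^n$. This proves the theorem if $\eps<n^{-1/2}$ or if $n$ is bounded. From now on $n^{-1/2}\le\eps<1$ and $n$ is large in terms of $q$. We put
\[
L=(\log n)^{2q+1},\qquad B=\sqrt n\log n,\qquad \beta=\frac{L^7}{\eps\sqrt n},\qquad \alpha_1=\frac{L^5}{\sqrt n}.
\]
We call a quantity \emph{negligible} if it is at most $\exp(-c\log^2n)$, and an event negligible if its probability is. A sum of $n^C$ negligible quantities is negligible.

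The approximation in Theorem \ref{thm:discrete} changes the volume by a fraction $O(1/n)$. It is therefore enough to achieve the error $\eps/2$ when $h_K^q$ is a multiple of
\[
\Lambda(\theta)=\sum_{i=1}^mw_i\,\phi(t_i),\qquad \phi(t)=\frac{|t|^q}{p},\qquad t_i=\langle u_i,\theta\rangle,
\]
with $m\le n^C$ and $w_i>0$. We are free to replace $(u_i,w_i)$ by $(u_i/s,s^qw_i)$.

Let $f=\Lambda^*$ be the Legendre transform of $\Lambda$. It is a multiple of $\|\cdot\|_K^p$, and after dilating $K$ we may assume $K=\{f\le n/p\}$. The maps $\nabla f$ and $\nabla\Lambda$ are mutually inverse, and $f(\nabla\Lambda(\theta))=(q-1)\Lambda(\theta)$. Moreover,
\begin{equation}\label{eq:quotient}
f\Big(\sum_iw_iy_iu_i\Big)\le\sum_iw_i\phi^*(y_i),\qquad\text{with equality if } y_i=\phi'(t_i)\text{ for all }i,
\end{equation}
and $\phi^*$ is a multiple of $|y|^p$.

Let $\pi$ be the probability measure with density $Z^{-1}e^{-f}$, and let $\nu$ be its image under $\nabla f$. With $\Sigma=\nabla^2\Lambda(\theta)$, which is positive definite outside the hyperplanes $\{t_i=0\}$,
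\[
\dint\nu(\theta)=Z^{-1}e^{-f(\nabla\Lambda(\theta))}\det\Sigma\dint\theta .
\]
Under $\nu$ the variable $(q-1)\Lambda$ has the Gamma distribution with parameter $n/p$. In particular $\int\Lambda\dint\nu=n/q$. We further put
\[
D(\theta',\theta)=\Lambda(\theta')-\Lambda(\theta)-\langle\nabla\Lambda(\theta),\theta'-\theta\rangle,\qquad
\rho(\theta,\theta')^2=\sum_iw_i\big(t_i^{[q/2]}-(t_i')^{[q/2]}\big)^2 .
\]
Then $\rho$ is a metric, $\rho(\theta,0)^2=p\Lambda(\theta)$, and $D\asymp\rho^2$ by \eqref{eq:1d}. Finally, let $\Omega=\{\theta:\max_i|t_i|\le1\}$ and
\[
\Omega_1=\{\theta\in\tfrac12\Omega:|\Lambda(\theta)-n/q|\le B\},\qquad
\Omega_2=\{\theta\in\operatorname{int}\Omega:|\Lambda(\theta)-n/q|\le2B\}.
\]

The first part of the next lemma is the usual derivation of concentration from uniform convexity; compare \cite{BL}.

\begin{lem}\label{lem:conc}
If $\rho(U,U')\ge r$, then $\nu(U)\nu(U')\le e^{-cr^2}$. The pairs $(u_i,w_i)$ can be normalized so that $w_i\ge1/m$, $\sum_iw_i\le nL$, and the $\rho$-ball of radius $1$ about $\theta$ lies in $\Omega_1$ for all $\theta$ outside a set of negligible $\nu$-measure.
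\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $x=\nabla\Lambda(\theta)$ and $x'=\nabla\Lambda(\theta')$. By \eqref{eq:quotient} and by \eqref{eq:1d} with $r=p$,
\[
f(x)+f(x')-2f\Big(\frac{x+x'}2\Big)\ge c\,\rho(\theta,\theta')^2 .
\]
The first claim now follows from the Pr\'ekopa--Leindler inequality.

Fix $u=u_i$ and put $\sigma_i=\int|\langle u,\theta\rangle|\dint\nu=\int|\partial_uf|\dint\pi$ and $s=1/(8\sigma_i)$. Then
\[
\int|e^{-f(x\pm su)}-e^{-f(x)}|\dint x\le Z/8 .
\]
Hence the set $U$ of those $x'$ for which $f(x'\pm su)\le f(x')+1$ holds with both signs has $\pi(U)\ge1/2$. For $x'\in U$ and any $\theta$, Young's inequality gives
\[
\pm s\langle u,\theta\rangle\le f(x'\pm su)+\Lambda(\theta)-\langle x',\theta\rangle\le1+D(\theta,\nabla f(x')).
\]
So every $\theta$ with $|\langle u,\theta\rangle|>\frac12\sigma_i\log^2n$ has $\rho$-distance at least $c\log n$ from $\nabla f(U)$. By the first claim, the $1$-neighbourhood of the set of such $\theta$ has negligible measure.

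Now rescale $(u_i,w_i)$ so that the new weight is $\max\{w_i\sigma_i^q\log^{2q}n,1/m\}$. This divides $u_i$ by at least $\sigma_i\log^2n$ and changes neither $\Lambda$ nor $\rho$. Since $\sum_iw_i\sigma_i^q\le p\int\Lambda\dint\nu\le Cn$, the new weights sum to at most $nL$. Finally, $|\Lambda-n/q|\le B/2$ outside a negligible set, by the tail bound for the Gamma distribution. On the $\rho$-ball of radius $1$ about such a point, $\Lambda$ varies by at most $C\sqrt n$.
\end{proof}

We keep this normalization. The pieces of our construction are built from the function
\[
\psi(t)=\log(1+\phi(t)),\qquad|t|\le1 .
\]
It is convex, because $\phi''(1+\phi)-\phi'^2=(q-1)^2|t|^{q-2}(1-|t|^q/q)\ge0$. We have $0\le\psi\le1$ and $|\psi'|\le q$, and $a(t):=t\psi'(t)$ lies in $[0,q]$. For a function $g$ on $[-1,1]$ and $\theta\in\Omega$ write $[g]=\sum_iw_ig(t_i)u_i^{\otimes2}$. Then
\[
\Sigma=T+H,\qquad\text{where}\quad T=[\psi'^2e^\psi],\quad H=[\psi''e^\psi].
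\]
We will need the following functions of $\theta\in\Omega$:
\[
\kappa=\tr\Sigma^{-1}T,\qquad \Theta=\langle T\theta,\theta\rangle,\qquad
X=\kappa+\tr\Sigma^{-1}[a\psi'^2e^\psi+2a\psi''e^\psi]-\Theta .
\]
Note that $0\le\kappa\le n$, and that $\Theta\le q(q-1)\Lambda\le Cn$ on $\Omega_2$.

\begin{lem}\label{lem:stat}
There is a number $k_0\in[cn/L,Cn]$ such that $Y=|\kappa-k_0|+|X|$ satisfies
\[
\int_\Omega e^{sY}\dint\nu\le Ce^{Cs^2nL}\qquad\text{for }0\le s\le c .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Let $\eta$ be one of the functions $\eta_1(t)=\int_0^t\psi'^2e^\psi$ and $\eta_2(t)=t\psi'(t)^2e^{\psi(t)}$. In both cases $0\le\eta'\le2q\phi''$, and hence $|\eta|\le2q|\phi'|$. Put
\[
X_\eta=\tr\Sigma^{-1}[\eta']-\sum_iw_it_i\eta(t_i).
\]
For $|s|\le1/(4q)$, the map $\theta\mapsto x'=\sum_iw_i(\phi'(t_i)+s\eta(t_i))u_i$ is the gradient of a strictly convex function on $\Omega$, so it is injective. Its Jacobian is
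\[
\det(\Sigma+s[\eta'])\ge\det\Sigma\cdot\exp\big(s\tr\Sigma^{-1}[\eta']-Cs^2n\big).
\]
By \eqref{eq:quotient} and Taylor's formula for $\phi^*$,
\[
f(x')\le f(\nabla\Lambda(\theta))+s\sum_iw_it_i\eta(t_i)+Cs^2nL .
\]
Changing variables in $\int e^{-f(x')}\dint x'\le Z$, we obtain $\int_\Omega e^{sX_\eta}\dint\nu\le e^{Cs^2nL}$.

We have $X_{\eta_2}=X$ and $X_{\eta_1}=\kappa-\Phi$, where $\Phi=\sum_iw_it_i\eta_1(t_i)$. Extend $\Phi$ to $\RR^n$ by truncating each $t_i$ to $[-1,1]$, and let $k_0$ be a $\nu$-median of $\Phi$. The function $t\eta_1(t)$ is comparable to $|t|^{2q}$, and it is a Lipschitz function of $t^{[q/2]}$. So $\Phi$ is $C\sqrt{nL}$-Lipschitz with respect to $\rho$, and Lemma \ref{lem:conc} gives $\int e^{s|\Phi-k_0|}\dint\nu\le Ce^{Cs^2nL}$. On $\Omega_1$, the Cauchy--Schwarz inequality gives
\[
cn/L\le c\Lambda^2\Big/\sum_iw_i\le\Phi\le C\Lambda\le Cn .
\]
This yields the bounds on $k_0$, and H\"older's inequality finishes the proof.
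\end{proof}

We now describe the random construction. Let $\br=(r_1,\dots,r_m)$ have independent Poisson coordinates with means $\beta w_i$, and put $|\br|=\sum_ir_i$. The \emph{piece} $\Psi_\br(\theta)=\sum_ir_i\psi(t_i)$ is a convex function on $\Omega$. Our choice of $\psi$ gives
\begin{equation}\label{eq:laplace}
\EE\,e^{\Psi_\br(\theta)}=e^{\beta\Lambda(\theta)},\qquad\theta\in\Omega .
\end{equation}
Let $\Pi$ be a Poisson process of pairs $(z,\br)$ whose intensity is the product of $e^z\dint z$ on $\RR$ and the law of $\br$. For $\theta\in\Omega$ define
\[
M(\theta)=\frac1\beta\max_{(z,\br)\in\Pi}\big(\Psi_\br(\theta)-z\big),\qquad R(\theta)=\beta\big(\Lambda(\theta)-M(\theta)\big).
\]
This is de Haan's representation of a max-stable process \cite{deHaan}. Since $0\le\Psi_\br\le|\br|$, almost surely only finitely many points matter. By \eqref{eq:laplace},
\begin{equation}\label{eq:gumbel}
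\PP(R(\theta)>s)=\exp(-e^s).
\end{equation}

\begin{lem}\label{lem:finite}
Let $G=10\beta nL$. Outside a negligible event, $R\le L$ on all of $\Omega$, and $M$ equals the maximum over at most $e^{2G}$ points of $\Pi$, each of which satisfies $|\br|\le G$ and $z\ge-L$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
The expected number of points with $|\br|>G$ and $z\le|\br|+L$ is at most $e^{L-G}\,\EE e^{2|\br|}\le e^{L-3\beta nL}$. The expected numbers of points with $z<-L$ and with $z\le G+L$ are $e^{-L}$ and $e^{G+L}$. We may thus assume that there are no points of the first two kinds and at most $e^{2G}$ of the third kind.

Take a net of $\Omega$ with mesh $1/(2qG)$ in the norm $\max_i|t_i|$ and with at most $(6qG)^n$ elements. By \eqref{eq:gumbel} we may assume that $R\le L-1$ on the net. Whenever $R(\theta)\le L$, a point of $\Pi$ attaining the maximum at $\theta$ has $z=\Psi_\br(\theta)-\beta\Lambda(\theta)+R(\theta)\le|\br|+L$. Hence it has $|\br|\le G$ and $z\le G+L$. For such a point, $\Psi_\br-\beta\Lambda$ is $2qG$-Lipschitz. Applying this at the points of the net gives $R\le L$ on $\Omega$. Applying it at every $\theta\in\Omega$ gives the remaining claim.
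\end{proof}

The values of $M-\Lambda$ fluctuate on the scale $1/\beta$, which may be much larger than $\eps$. We will show that the Legendre transform of $M$ is nevertheless within $O(\eps/L)$ of $f$ plus a constant at most points. For $0\le\alpha\le1$ put
\[
W_\alpha(x)=\max_{\theta\in\Omega}\big(\langle x,\theta\rangle-(1-\alpha)\Lambda(\theta)-\alpha M(\theta)\big).
\]
For $0<\alpha<1$ the maximizer $\theta_\alpha$ is unique. Let $\theta_0=\nabla f(x)$, $R_\alpha=R(\theta_\alpha)$ and $S_\alpha=e^{R_\alpha}$, and suppose that $\theta_0\in\Omega$. Then $W_0(x)=f(x)$. The function $\alpha\mapsto W_\alpha(x)$ is a maximum of affine functions and has the subgradient $R_\alpha/\beta$. So $R_\alpha$ is nondecreasing, and
\begin{equation}\label{eq:path}
W_\alpha(x)=f(x)+\frac1\beta\int_0^\alpha R_s\dint s,\qquad
D(\theta_\alpha,\theta_0)=\frac1\beta\int_0^\alpha(R_\alpha-R_s)\dint s .
\end{equation}
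The second identity follows from the first, because $D(\theta_\alpha,\theta_0)=f(x)+\Lambda(\theta_\alpha)-\langle x,\theta_\alpha\rangle$. For $\alpha<\alpha'<1$, the maximality of $\theta_\alpha$ and $\theta_{\alpha'}$ and the convexity of $M$ give
\begin{equation}\label{eq:cont}
(1-\alpha)D(\theta_{\alpha'},\theta_\alpha)\le\frac{\alpha'-\alpha}{\beta}\,(R_{\alpha'}-R_\alpha).
\end{equation}

From now on $x$ is random with law $\pi$ and independent of $\Pi$. The next lemma plays the role that Blaschke--Petkantschin formulas play in \cite{GW,LSW,GHK}.

\begin{lem}\label{lem:formula}
Let $0<\alpha<1$, $\tau=\alpha/\beta$, and let $\mathcal E\subset\RR^n\times\operatorname{int}\Omega\times(0,\infty)$ be a Borel set. Then
\begin{multline*}
\PP\big((x,\theta_\alpha,S_\alpha)\in\mathcal E\big)\\
\le\int_\Omega\frac1{\det\Sigma}\sum_{k\ge1}\frac1{k!}\int_{\RR_+^k}e^{-S}\,
\EE_\theta\Big[e^{f(\bar x)-f(x)}\mathbf 1_{\mathcal E}(x,\theta,S)\,\cJ(A;v)\Big]\dint\xi\dint\nu(\theta).
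\end{multline*}
On the right, $S=\xi_1+\dots+\xi_k$, $\lambda_j=\xi_j/S$ and $\bar x=\nabla\Lambda(\theta)$. Under $\EE_\theta$ the vectors $\br_1,\dots,\br_k$ have independent Poisson coordinates $r_{ji}$ with means $\beta w_ie^{\psi(t_i)}$, and
\begin{equation}\label{eq:xA}
v_j=\nabla\Psi_{\br_j}(\theta),\quad
x=(1-\alpha)\bar x+\tau\sum_j\lambda_jv_j,\quad
A=(1-\alpha)\Sigma+\tau\sum_j\lambda_j\nabla^2\Psi_{\br_j}(\theta).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
Suppose that $\theta=\theta_\alpha$ is an interior point of $\Omega$, and let $R=R_\alpha$. By the first order condition there are distinct points $(z_j,\br_j)\in\Pi$, $1\le j\le k$, and weights $\lambda_j\ge0$ with sum $1$ such that $x$ is given by \eqref{eq:xA} and
\[
z_j=\Psi_{\br_j}(\theta)-\beta\Lambda(\theta)+R .
\]
No other point satisfies $\Psi_\br(\theta)-z>\beta\Lambda(\theta)-R$. By \eqref{eq:gumbel}, this last condition has probability $\exp(-e^R)$.

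We sum over all $k$-tuples by Mecke's formula. For fixed $\br_1,\dots,\br_k$ we then apply the area formula to the map
\[
(\theta,\lambda_2,\dots,\lambda_k,R)\mapsto(x,z_1,\dots,z_k).
\]
This map is smooth when $\theta$ is restricted to a relatively open cell of the arrangement $\{t_i=0\}$. So the cells of lower dimension contribute a null set. On the other cells, subtracting the row of $z_1$ from the rows of $z_2,\dots,z_k$ shows that the Jacobian is
\[
\left|\det\begin{pmatrix}A&\tau V\\V^T&0\end{pmatrix}\right|=\cJ(A;v).
\]
The intensity contributes $\prod_je^{z_j}=e^{kR}\prod_je^{\Psi_{\br_j}(\theta)-\beta\Lambda(\theta)}$. The last product turns the law of the $\br_j$ into the one described in the lemma. The substitution $\xi_j=\lambda_je^R$ gives $e^{kR}\dint R\dint\lambda=\dint\xi$ and $e^R=S$. Finally,
\[
Z^{-1}e^{-f(x)}\dint\theta=e^{f(\bar x)-f(x)}\dint\nu(\theta)/\det\Sigma .\qedhere
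\]
\end{proof}

Under $\EE_\theta$, each $v_j$ has mean $\bar v=\beta\bar x$ and covariance $\beta T$, and $\EE_\theta A=(1-\alpha)\Sigma+\alpha H$. We use this to show that $S_\alpha$ is close to $\alpha k_0$. Let $\mathcal G_\alpha$ be the event that
\[
\theta_\alpha\in\Omega_1\qquad\text{and}\qquad|S_\alpha-\alpha k_0|\le L^2\sqrt n .
\]
Let $\mathcal C_\alpha$ be the event that
\begin{equation}\label{eq:C}
\theta_0\in\Omega_1,\qquad\theta_\alpha\in\Omega_2,\qquad
\tau\Big(1+\log\frac{S_\alpha}{\alpha k_0}\Big)-1\le D(\theta_\alpha,\theta_0)\le B .
\end{equation}
Both events are determined by $(x,\theta_\alpha,S_\alpha)$.

\begin{lem}\label{lem:key}
The event $\mathcal C_\alpha\setminus\mathcal G_\alpha$ is negligible, uniformly for $\alpha_1\le\alpha<1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We estimate the right hand side of Lemma \ref{lem:formula}. On $\mathcal C_\alpha$ we have $f(\bar x)-f(x)\le CB$, since $\theta$ and $\theta_0$ lie in $\Omega_2$. Note also that $\alpha k_0\ge cL^4\sqrt n$.

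\smallskip\noindent
\emph{Step 1: removing extreme values of $\xi$.}
Let $\varphi\ge0$ be a function on $\RR_+$ with integral $|\varphi|$. Lemma \ref{lem:det}(ii), (iii) and \eqref{eq:logdet} give
\begin{equation}\label{eq:crude}
\frac1{\det\Sigma}\sum_k\frac1{k!}\int_{\RR_+^k}\prod_j\varphi(\xi_j)\,\EE_\theta\cJ(A;v)\dint\xi\le|\varphi|\exp\big(\alpha(|\varphi|-1)\kappa\big).
\end{equation}
Take $\varphi(\xi)=e^{-(1-s)\xi}$ with $s=L^{-3}$. By Lemma \ref{lem:stat}, the part of the integral where $S\ge2\alpha k_0$ is at most
\[
C\exp\Big(CB-2s\alpha k_0+\frac{s\alpha k_0}{1-s}+C\alpha^2s^2nL\Big)\le\exp(CB-cL\sqrt n).
\]
This is negligible. The choice $s=-L^{-3}$ treats $S\le\alpha k_0/2$ in the same way.

Next put $\xi_*=L\sqrt n$, and take $\varphi(\xi)=e^{-\xi}$ for $\xi\le\xi_*$ and $\varphi(\xi)=e^{-\xi/2}$ otherwise. By \eqref{eq:crude}, the part where some $\xi_j$ exceeds $\xi_*$ is at most $C\exp(CB-\xi_*/2)$, which is negligible.

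It remains to treat the region where $\alpha k_0/2\le S\le2\alpha k_0$ and all $\xi_j\le\xi_*$. We split it into at most $Cn$ parts, according to the integer $S_0$ with $S_0-1<S\le S_0$. Fix $S_0$ and $\theta\in\Omega_2$, and put
\[
y=\frac{\tau}{S_0},\qquad\delta=y^2\beta\Theta,\qquad\vartheta=\frac{4qny}{k_0},\qquad s_*=\frac1{L\sqrt n}.
\]
Since $y\le2/(\beta k_0)$, each of $Ly$, $\delta$ and $\vartheta$ is at most $CL^{-4}s_*$.

\smallskip\noindent
\emph{Step 2: the weight $e^{f(\bar x)-f(x)}$.}
We have
\[
f(\bar x)-f(x)=-\langle\theta,x-\bar x\rangle-D(\theta,\theta_0),\qquad
\frac S{S_0}\langle\theta,x-\bar x\rangle=y\sum_j\xi_j\langle\theta,v_j-\bar v\rangle .
\]
On $\mathcal C_\alpha$ the first identity gives $-\langle\theta,x-\bar x\rangle\le CB\le S_0$. So the factor $S/S_0$ costs at most $1$ in the exponent. Using the lower bound in \eqref{eq:C} and $\tau\log(S_0/S)\le1$, we get
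\[
e^{f(\bar x)-f(x)}\le Ce^{-D_*}\prod_je^{-y\xi_j\langle\theta,v_j-\bar v\rangle},\qquad
D_*=\tau\Big(1+\log\frac{S_0}{\alpha k_0}\Big).
\]
With $a_i=a(t_i)$ we have $\langle\theta,v_j\rangle=\sum_ir_{ji}a_i$. Hence the $j$-th factor has expectation
\[
\exp\Big(\beta\sum_iw_ie^{\psi(t_i)}\big(e^{-y\xi_ja_i}-1+y\xi_ja_i\big)\Big)\le e^{\delta\xi_j^2/2}.
\]
After normalization, this factor changes the law of the $r_{ji}$ to that of independent Poisson variables with means $\beta w_ie^{\psi(t_i)}e^{-y\xi_ja_i}$. We work with this new law.

\smallskip\noindent
\emph{Step 3: the matrix $A$.}
By Lemma \ref{lem:det}(ii) we may replace $A$ by its new mean
\[
\bar A=(1-\alpha)\Sigma+\alpha\Big[\psi''e^\psi\sum_j\lambda_je^{-y\xi_ja}\Big].
\]
Write $\xi'=\min\{\xi,L\}$ and $\varrho=\sum_j\lambda_j\xi_j'$. Then $\sum_j\lambda_je^{-y\xi_ja}\le1-ya\varrho+(qyL)^2$. The matrix
\[
A_*=(1-\alpha)\Sigma+\alpha\big[\psi''e^\psi(1-2ya+(qyL)^2)\big]
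\]
does not depend on $\xi$ and satisfies $A_*\succeq H/2$. It follows that $\bar A\preceq(1+2q\alpha y(2-\varrho)_+)A_*$. Moreover $2-\varrho=S^{-1}\sum_j\xi_j(2-\xi_j')$ and $S\ge\alpha k_0/2$. So Lemma \ref{lem:det}(i) yields
\[
\cJ(\bar A;v)\le\cJ(A_*;v)\sum_{\vartheta'\in\{0,\vartheta\}}\ \prod_je^{\vartheta'\xi_j(2-\xi_j')}.
\]

\smallskip\noindent
\emph{Step 4: summation over $k$.}
Let $s=s_*$ if $S_0\ge\alpha k_0$, and $s=-s_*$ otherwise. We insert the factor $e^{1+s(S-S_0)}\ge1$ and then drop the restrictions on $S$. What remains is a product over $j$ of the weights
\[
\varphi(\xi)=\mathbf 1_{\{\xi\le\xi_*\}}\exp\big(-\xi+s\xi+\delta\xi^2/2+\vartheta'\xi(2-\xi')\big).
\]
Let $0\le b\le qy$. For $\xi\le\xi_*$, the number $\zeta=(s-b)\xi+\delta\xi^2/2+\vartheta'\xi(2-\xi')$ satisfies $\zeta\le\xi/2$ and $|\zeta|\le Cs_*(\xi+\xi^2)$. Hence $e^\zeta\le1+\zeta+\zeta^2e^{\xi/2}$. Since $\int_0^\infty e^{-\xi}\xi(2-\xi')\dint\xi=O(Le^{-L})$, we obtain
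\begin{equation}\label{eq:phi}
\int_0^\infty\varphi(\xi)e^{-b\xi}\dint\xi\le1+s+\delta-b+Cs_*^2 .
\end{equation}

Let $\fm_\xi$ be the new law of $v_j$ when $\xi_j=\xi$, and let $\fm=\int\varphi(\xi)\fm_\xi\dint\xi$. The covariance of $\fm_\xi$ is $\beta[\psi'^2e^\psi e^{-y\xi a}]$. Its mean $\bar v_\xi$ satisfies
\[
\bar v_\xi-\bar v=\beta\sum_iw_i\psi'(t_i)e^{\psi(t_i)}(e^{-y\xi a_i}-1)u_i .
\]
By the Cauchy--Schwarz inequality $(\bar v_\xi-\bar v)^{\otimes2}\preceq\beta\delta\xi^2T$. As the left hand side has rank at most one, $\tr\Sigma^{-1}(\bar v_\xi-\bar v)^{\otimes2}\le\beta\delta\xi^2$.

Now apply Lemma \ref{lem:det}(iii), \eqref{eq:logdet} and \eqref{eq:phi}, and note that $ns_*^2\le1$. We get
\begin{align*}
\frac1{\det\Sigma}\sum_k\frac1{k!}\int\cJ(A_*;v)\dint\fm^k
&\le C\exp\Big(\alpha(s+\delta)\kappa-\alpha y\tr\Sigma^{-1}[a\psi'^2e^\psi+2a\psi''e^\psi]\Big)\\
&=C\exp\big(\alpha(s+\delta)\kappa-\alpha y(X+\Theta-\kappa)\big).
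\end{align*}
We include the factors $e^{-sS_0}$ and $e^{-D_*}$, and use $\delta=\alpha y\Theta/S_0$ and $y=\tau/S_0$. The total exponent becomes
\[
s(\alpha\kappa-S_0)+\alpha y\Theta\Big(\frac{\alpha\kappa}{S_0}-1\Big)-\alpha yX
+\tau\Big(\frac{\alpha\kappa}{S_0}-1-\log\frac{S_0}{\alpha k_0}\Big).
\]
Each of the last three terms is at most $CLy(|S_0-\alpha k_0|+Y)$ in absolute value. So the exponent is at most $-\frac12s_*|S_0-\alpha k_0|+2s_*Y$.

By Lemma \ref{lem:stat}, the part of the integral with this $S_0$ and with $\theta$ in a set $U\subset\Omega_2$ is therefore at most
\[
Ce^{-s_*|S_0-\alpha k_0|/2}\int_Ue^{2s_*Y}\dint\nu\le Ce^{-s_*|S_0-\alpha k_0|/2}\,\nu(U)^{1/2}.
\]
If $|S-\alpha k_0|>L^2\sqrt n$, the exponential factor is at most $Ce^{-L/2}$. If $U=\Omega_2\setminus\Omega_1$, then $\nu(U)$ is negligible by Lemma \ref{lem:conc}. Summing over $S_0$ proves the lemma.
\end{proof}

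We can now follow the path from $\alpha=0$ to $\alpha=1$. Put $b_0=(\log k_0-1)/\beta$.

\begin{lem}\label{lem:close}
Outside a negligible event, $|W_1(x)-b_0-f(x)|\le C\eps/L$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:close}]
Let $d=1/(mn^3)$, and consider the numbers $\alpha_j=\alpha_1+(j-1)d$ that do not exceed $1-1/n$. There are at most $n^C$ of them. By Lemmas \ref{lem:conc}, \ref{lem:finite} and \ref{lem:key} and by \eqref{eq:gumbel}, we may assume the following:
\begin{itemize}
\item the $\rho$-ball of radius $1$ about $\theta_0$ lies in $\Omega_1$;
\item $R_0\ge-L$, and $R\le L$ on $\Omega$;
\item none of the events $\mathcal C_{\alpha_j}\setminus\mathcal G_{\alpha_j}$ occurs.
\end{itemize}
Then $|R_\alpha|\le L$ for all $\alpha<1$, and \eqref{eq:path} gives $D(\theta_\alpha,\theta_0)\le2\alpha L/\beta\le B$. We show by induction that every $\mathcal G_{\alpha_j}$ occurs.

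Suppose that $\mathcal G_{\alpha_i}$ occurs for all $i<j$. If $j>1$ and $s\in[\alpha_1,\alpha_{j-1}]$, the monotonicity of $S_s$ gives $|S_s-sk_0|\le2L^2\sqrt n$, and hence
\[
|R_s-\log(sk_0)|\le\frac{CL^3}{s\sqrt n}.
\]
On $[0,\alpha_1]$ and on $[\alpha_{j-1},\alpha_j]$ we only use $|R_s|\le L$. Altogether, for $\alpha=\alpha_j$,
\begin{equation}\label{eq:integral}
\Big|\int_0^\alpha R_s\dint s-\alpha\big(\log(\alpha k_0)-1\big)\Big|\le\frac{CL^6}{\sqrt n}=\frac{C\eps\beta}{L}.
\end{equation}
By \eqref{eq:path}, this implies the lower bound on $D(\theta_\alpha,\theta_0)$ in \eqref{eq:C}.

It remains to check that $\theta_{\alpha_j}\in\Omega_2$. For $j=1$ we have $D(\theta_{\alpha_1},\theta_0)\le2/L$, so that $\rho(\theta_{\alpha_1},\theta_0)\le1$ and $\theta_{\alpha_1}\in\Omega_1$. For $j>1$, \eqref{eq:cont} gives
\[
\rho(\theta_{\alpha_j},\theta_{\alpha_{j-1}})^2\le CndL/\beta\le\frac1{mn}.
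\]
Since $w_i\ge1/m$ and $\theta_{\alpha_{j-1}}\in\Omega_1$, it follows that $\theta_{\alpha_j}\in\Omega_2$. Thus $\mathcal C_{\alpha_j}$ occurs, and therefore so does $\mathcal G_{\alpha_j}$.

The last $\alpha_j$ is within $2/n$ of $1$, so \eqref{eq:integral} also holds for $\alpha=1$. The lemma follows from \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Fubini's theorem we can fix a realization of $\Pi$ with the properties in Lemma \ref{lem:finite}, such that $|W_1-b_0-f|\le C\eps/L$ outside a set $E\subset\RR^n$ of negligible $\pi$-measure.

In each of the at most $e^{2G}$ relevant pieces, replace $\psi$ by the maximum of $n^2$ of its tangent lines, taken at equally spaced points of $[-1,1]$. We obtain a function $M'$ with $M-\eps/L\le M'\le M$ on $\Omega$. It is the maximum of $N'\le e^{2G}n^{2G}$ affine functions. Put
\[
W(x)=\max_{\theta\in\Omega}\big(\langle x,\theta\rangle-M'(\theta)\big)-b_0,\qquad P=\{W\le n/p\}.
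\]
Then $|W-f|\le C\eps/L$ outside $E$.

For $x\in P$ and $\theta\in\Omega$ we have $\langle x,\theta\rangle\le n/p+b_0+(G+L)/\beta\le n^2$. Since $w_i\ge1/m$, the set $\Omega$ contains $\{\Lambda\le1/(pm)\}$. Therefore $P\subset n^CK$.

The epigraph of $W$ is the sum of the convex hull of $N'$ points and the cone generated by the $2m$ vectors $(\pm u_i,1)$. Each vertex of $P$ lies on a vertex or an edge of this polyhedron. Hence $P$ is a polytope with $N\le(N'+2m)^2$ vertices, and
\[
\log N\le CG\log n=C\eps^{-1}\sqrt n\,(\log n)^{16q+9}.
\]

It remains to estimate the error. Let $\omega=\eps/(10n)$. We have $f\le n/p-c\eps$ on $(1-\omega)K$, and $f\ge n/p+c\eps$ outside $(1+\omega)K$. Hence
\[
(1-\omega)K\setminus P\subset E\qquad\text{and}\qquad P\setminus(1+\omega)K\subset E .
\]
Since $Z=\Gamma(n/p+1)(n/p)^{-n/p}\vol(K)$, the density of $\pi$ on $(1+2\omega)K$ is at least $c/(\sqrt n\vol(K))$. So $\vol(E\cap(1+2\omega)K)\le\gamma\vol(K)$ with a negligible $\gamma$.

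To control the distant parts of $P$, let $g(r)=\vol(P\cap rK)$. Then $g(1+\omega)\ge\vol(K)/2$, and so $g(1+2\omega)\le(1+2\gamma)g(1+\omega)$. By the Brunn--Minkowski inequality, $g^{1/n}$ is concave on $[1,\infty)$. Since $P\subset n^CK$, it follows that
\[
\vol(P)\le g(1+\omega)\Big(1+\frac{2\gamma n^C}{n\omega}\Big)^n .
\]
Thus $\vol(P\setminus(1+\omega)K)$ is a negligible multiple of $\vol(K)$. For a negligible $\gamma'$ we conclude that
\[
\vol(K\Delta P)\le\big((1+\omega)^n-(1-\omega)^n+\gamma'\big)\vol(K)\le\frac\eps2\vol(K).
\]
This completes the proof.
\end{proof}

\end{document}
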